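\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tbig}{T[\cQ]}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\indd}{\mathrm{ind}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\ol}{\overline}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ac}{ac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
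\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[A tower law for $n$-dependence]{A tower law for $n$-dependence over a predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta(T)$ be the least $n$ such that the theory $T$ is $n$-dependent. For a stably embedded $\emptyset$-definable set $Q$, we introduce a relative invariant $\delta(T/Q)\leq\delta(T)$ and prove that $\delta(T)\leq\delta(T/Q)\cdot\delta(Q_{\indd})$. No quantifier elimination and no bound on the arity of definable functions is assumed. This settles the preservation problem for $n$-dependence under enrichment of a predicate. If $T$ is $k$-dependent and $Q$ is enriched to an $l$-dependent structure, then the resulting theory is $kl$-dependent, and every level from $\max\{k,l\}$ to $kl$ occurs. If $T$ is NTP$_2$, there is no loss at all. We also show that naming a bounded subset $A$ of a stable structure gives an $n$-dependent theory exactly when the induced structure on $A$ is $n$-dependent. This applies to every expansion of $(\mathbb{Z},+)$ by a unary predicate, and such expansions occupy every level of the hierarchy.
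\end{abstract}

\maketitle

\section{Introduction}

Many transfer theorems in model theory say that a structure is tame provided that some stably embedded part of it is tame. Conant, d'Elb\'ee, Halevi, Jimenez, and Rideau-Kikuchi \cite{CDHJR} studied a general form of this principle. Take a complete theory $T$ with a stably embedded $\emptyset$-definable set $Q$, and expand the induced structure $Q_{\indd}$ to a structure $\cQ$. The result is a complete theory $\Tbig$. They showed that stability, superstability, $\omega$-stability, and NTP$_2$ pass from $T$ and $\cQ$ to $\Tbig$, and used this to build new tame expansions of $(\Z,+)$. The corresponding statement for NIP is due to Chernikov and Simon \cite{CS15} and to Jahnke and Simon \cite{JS20}.

NIP is the first level of Shelah's hierarchy of \emph{$n$-dependent} theories \cite{She14,CPT19}. These are the theories in which no formula encodes all finite $(n+1)$-partite $(n+1)$-uniform hypergraphs. Let $\delta(T)$ be the least $n\geq 1$ such that $T$ is $n$-dependent, or $\infty$ if there is none. This article is about the following questions.

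\begin{question}\label{ques}$~$
\begin{enumerate}[$(a)$]
\item Do $\delta(T)$ and $\delta(\cQ)$ bound $\delta(\Tbig)$? If so, what is the best bound?
\item For an arbitrary theory $T$, can $\delta(T)$ be bounded in terms of a stably embedded set and the way in which the rest of the structure lies over it?
\end{enumerate}
\end{question}

We answer $(a)$ by answering $(b)$. In Definition \ref{def:rel} we say what it means for $T$ to be \emph{$k$-dependent over $Q$}. Informally, one cannot move a parameter so as to alter an arbitrary set of cells of a $k$-dimensional box, while keeping the type over $Q$ of every sub-box that avoids those cells. Let $\delta(T/Q)$ be the least such $k$. Our main result is a tower law.

\begin{alphatheorem}\label{A}
Let $T$ be a complete theory, and let $Q$ be an infinite stably embedded $\emptyset$-definable set. Then
\[
\max\{\delta(T/Q),\delta(Q_{\indd})\}\ \leq\ \delta(T)\ \leq\ \delta(T/Q)\cdot\delta(Q_{\indd}).
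\]
If $T$ is $\NTP$, then the first inequality is an equality.
\end{alphatheorem}

This is proved in Section \ref{sec:tower}. Enriching $Q$ does not change which tuples have the same type over $Q$. As a result, we obtain a complete answer to Question \ref{ques}$(a)$ in Section \ref{sec:enrich}.

\begin{alphatheorem}\label{B}
Let $T$ and $Q$ be as in Theorem \ref{A}, and let $\cQ$ expand $Q_{\indd}$.
\begin{enumerate}[$(a)$]
\item $\max\{\delta(T),\delta(\cQ)\}\leq\delta(\Tbig)\leq\delta(T)\cdot\delta(\cQ)$.
\item If $T$ is $\NTP$, then $\Tbig$ is $n$-dependent if and only if $T$ and $\cQ$ are.
\item Whenever $k,l\geq 1$ and $\max\{k,l\}\leq n\leq kl$, there are $T$, $Q$, and $\cQ$ with $\delta(T)=k$, $\delta(\cQ)=l$, and $\delta(\Tbig)=n$.
\end{enumerate}
\end{alphatheorem}

The theorem of Chernikov--Simon and Jahnke--Simon is the case $k=l=1$. For each $n\geq 2$, enrichment can destroy $n$-dependence, in contrast with the dividing lines listed above, but it always leaves $n^2$-dependence. Note that $(b)$ does not ask for $\cQ$ to be NTP$_2$.

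Theorem \ref{A} also applies when there is no fixed tame theory being enriched. Henselian valued fields and multilinear forms are treated this way in Section \ref{sec:examples}. Our main application of this kind is the following.

\subsection{Naming a predicate}

Let $\cM$ be a structure and $A$ a subset of its universe. Then $A$ is \emph{bounded} if every formula of $(\cM,A)$ is equivalent to a formula of $\cM$ preceded by quantifiers over $A$. For bounded $A$, the pair is stable when $\cM$ and $A_{\indd}$ are stable, by Casanovas and Ziegler \cite{CZ01}. The same is true of NIP, by Chernikov and Simon \cite{CS13}. For stable $\cM$, we extend this to the whole hierarchy in Section \ref{sec:naming}.

\begin{alphatheorem}\label{C}
If $\cM$ is stable and $A$ is bounded in $\cM$, then $\delta(\cM,A)=\delta(A_{\indd})$.
\end{alphatheorem}

\begin{alphatheorem}\label{D}
For every $A\seq\Z$ we have $\delta(\Z,+,A)=\delta(A_{\indd})$, where $A_{\indd}$ is induced by $(\Z,+,0,1)$. For every $n\geq 1$ there is a set $A\seq\N$ with $\delta(\Z,+,A)=n$.
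\end{alphatheorem}

\subsection{The Composition Lemma and the method of proof}

The closest earlier result in higher arity is the \emph{Composition Lemma}: substituting arbitrary $k$-ary functions into a relation of an $l$-dependent structure gives a $kl$-dependent relation. Chernikov and Hempel proved this for $l=1$ \cite{CH21,CH24}, and Chernikov and He recently proved it in general \cite{ChHe26}. It corresponds to the case of Theorem \ref{B}$(a)$ in which $T$ consists of $k$-ary functions into a pure set. We use it as an input, and it is the origin of the product $kl$.

The difficulty in general is that a $k$-dependent theory has definable functions into $Q^{\eq}$ of every arity, and nothing is known about their form. In Section \ref{sec:split} we show that, on mutually indiscernible sequences, every such function is algebraic over $k$-ary functions into $Q^{\eq}$. In an NTP$_2$ theory, unary functions suffice. This property is a relative of the ``algebraic embeddedness'' of \cite{CDHJR}, which appears there as a hypothesis.

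A witness to $\IP_n$ is not indiscernible, but it becomes so when any one coordinate is left out. In Section \ref{sec:tower} we exploit this to add hyperedges to a witness one at a time, without changing types over $Q$ elsewhere. The Ramsey argument and the comparison of hypergraphs that differ in one edge are adapted from \cite{CPT19}.

\subsection*{Notation and conventions}

We work in a monster model and use imaginaries freely. Formulas have no parameters. For a structure, $\delta$ refers to its theory. We write $[N]=\{1,\ldots,N\}$. The set $Q$ may be a finite union of definable sets from different sorts.

\section{Preliminaries}

Until the end of Section \ref{sec:tower}, $T$ is a complete theory and $Q$ is an infinite stably embedded $\emptyset$-definable set.

\subsection{Stably embedded sets}

Let $Q^{\eq}$ be the collection of quotients of powers of $Q$ by $\emptyset$-definable equivalence relations. A formula whose variables all range over $Q^{\eq}$ is a formula of $(Q_{\indd})^{\eq}$, and this structure has the same $\delta$ as $Q_{\indd}$.

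A \textbf{$Q$-function} is a $\emptyset$-definable function from a finite product of sorts of $T$ to a sort of $Q^{\eq}$. A finite tuple of $Q$-functions counts as one. For a small tuple $a$, let $\ol{a}$ list the values of all $Q$-functions on all finite subtuples of $a$, indexed by the function and the positions of its arguments.

For each formula $\varphi(x,z)$ with $z$ ranging over $Q^{\eq}$, some $Q$-function sends each $a$ to a canonical parameter for $\varphi(a,z)$; see \cite[Section 2]{CDHJR}. This has the following standard consequences (see also \cite[Appendix]{ChHr99}).

\begin{fact}\label{fact:se}
Let $a,a'$ be small tuples of the same sorts.
\begin{enumerate}[$(a)$]
\item $a\equiv_Q a'$ if and only if $\ol{a}=\ol{a'}$.
\item If $a\equiv a'$, and $d,d'$ are small tuples from $Q^{\eq}$ with $\ol{a}d\equiv\ol{a'}d'$, then $ad\equiv a'd'$.
\end{enumerate}
\end{fact}

We often use $(b)$ as follows. Suppose $\ol{A}\seq D\seq Q^{\eq}$, and $q,q'\in Q^{\eq}$ have the same type over $D$. Then some automorphism fixes $A\cup D$ pointwise and sends $q$ to $q'$.

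\subsection{Boxes and arrays}

Let $V$ be a nonempty finite set. A \textbf{box} on $V$ is a product $X=\prod_{v\in V}X_v$ of nonempty linear orders, called its \emph{sides}. Its elements are \emph{cells}. A \emph{sub-box} is a product of nonempty subsets of the sides. For $I\seq V$, we write $X_I$ and $x_I$ for the projections to $I$. A \textbf{marked box} is a pair $(X,E)$ with $E\seq X$. Isomorphisms of marked boxes preserve the order of each side and the marking. For each $V$ we fix $G\seq\Q^V$ such that $(\Q^V,G)$ contains a copy of every finite marked box on $V$.

An \textbf{array} on $X$ is a finite list $c$ of functions $c_j$, each from some $X_{I_j}$ to some sort. The sets $I_j$ are its \emph{supports}, and the list of supports and sorts is its \emph{shape}. We put $c(x)=(c_j(x_{I_j}))_j$. For a sub-box $B$, we let $c[B]$ be the tuple of all entries of the restriction of $c$ to $B$. An array is \textbf{$k$-ary} if its supports have size at most $k$. We identify a unary array with a family of sequences $(a^v_i)_{i\in X_v}$ of finite tuples, one for each $v\in V$.

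A formula $\varphi$ \textbf{encodes} $E\seq X$ on $c$ if $E$ is the set of cells $x$ such that $\varphi(c(x))$ holds. A formula $\varphi(x_0,\ldots,x_n)$ has $\IP_n$ if every finite marked box on $\{0,\ldots,n\}$ is encoded by $\varphi$ on some unary array, with $a^v_i$ substituted for $x_v$. Equivalently, by varying $x_0$ one can cut out all subsets of arbitrarily large $n$-dimensional boxes. Otherwise $\varphi$ is \emph{$n$-dependent}. Boolean combinations of $n$-dependent formulas are $n$-dependent \cite{CPT19}.

\begin{fact}[Composition Lemma; Chernikov--He \cite{ChHe26}]\label{fact:comp}
Suppose $|V|>kl$. In an $l$-dependent theory, no formula encodes every finite marked box on $V$ on $k$-ary arrays of a fixed shape.
\end{fact}

A \textbf{coherent family} assigns to each marked box $(X,E)$ on $V$ the complete type $p_{X,E}$ of an array on $X$, of a fixed shape. The assignment must be compatible with isomorphisms and with restriction to sub-boxes. It is determined by its values on finite boxes.

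\begin{lemma}\label{lem:ramsey}
Fix a shape and formulas $\psi^+,\psi^-$. Suppose every finite marked box $(X,E)$ carries an array $c$ of this shape such that $\psi^+(c(x))$ holds for $x\in E$ and $\psi^-(c(x))$ holds for $x\notin E$. Then there is a coherent family all of whose realizations have this property.
\end{lemma}

\begin{proof}
Finite marked boxes form a Ramsey class, by the Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR83} (see \cite{CPT19} for the partite form). Fix a finite marked box and a finite set $\Delta$ of formulas. Restricting a suitable array on a larger marked box, we get an array with the stated property in which isomorphic marked sub-boxes have the same $\Delta$-type. By compactness, $(\Q^V,G)$ carries an array with the stated property in which isomorphic finite marked sub-boxes have the same type. These types form the family.
\end{proof}

\begin{definition}\label{def:blowup}
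Let $(X,E)$ be a finite marked box and $s\in X\setminus E$. Form $\widehat X$ by replacing each index $s_v$ with a convex copy of $\Q$, and let $\pi\colon\widehat X\to X$ be the projection. Thus $\pi^{-1}(s)=\Q^V$. The \textbf{blow-up} of $(X,E)$ at $s$ is the marked box $(\widehat X,\pi^{-1}(E)\cup G)$.

For $y\in\Q^V$, let $X(y)$ be the sub-box that keeps all old indices and, in side $v$, the single new index $y_v$. As a marked box, $X(y)$ is isomorphic to $(X,E\cup\{s\})$ if $y\in G$, and to $(X,E)$ otherwise.
\end{definition}

\subsection{Composition with algebraic functions}

Let $c,d$ be arrays on the same box. We say $d$ is \textbf{algebraic over} $c$ if there are $r<\omega$ and a formula $\alpha(z,w)$, with at most $r$ solutions in $z$ for each $w$, such that $\alpha(d(x),c(x))$ holds at every cell. This relation is transitive. We need the following strengthening of Fact \ref{fact:comp}.

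\begin{lemma}\label{lem:algcomp}
Suppose $Q_{\indd}$ is $l$-dependent and $|V|=n+1>kl$. Let $c,d$ be arrays on $\Q^V$ with values in $Q^{\eq}$. Assume that $c$ is $k$-ary, $d$ is $n$-ary, and $d$ is algebraic over $c$. Then no formula encodes $G$ on $d$.
\end{lemma}

\begin{proof}
Suppose $\psi$ does, and let $\alpha,r$ witness algebraicity. Apply Lemma \ref{lem:ramsey} to the shape of $(c,d)$ and the formulas $\alpha\wedge\psi$ and $\alpha\wedge\neg\psi$. Let $p_{X,E}$ be the resulting family, and let $p'_{X,E}$ be its restriction to the variables of $c$.

We claim that for finite $X$, the type $p'_{X,E}$ does not depend on $E$. Otherwise there are $E$, $s\notin E$, and a formula $\theta\in p'_{X,E\cup\{s\}}\setminus p'_{X,E}$. Let $\widehat c$ realize $p'$ on the blow-up at $s$. Each entry of $\widehat c[X(y)]$ depends on at most $k$ coordinates of $y$. So $y\mapsto\widehat c[X(y)]$ is a $k$-ary array on which $\theta$ encodes $G$. This contradicts Fact \ref{fact:comp}.

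Now let $X=[N]^V$, and fix a realization $c^*$ of the common type $p'_{X,E}$. For each $E\seq X$, choose $d^E$ with $(c^*,d^E)\models p_{X,E}$. The arrays $d^E$ are distinct, since $\psi$ encodes $E$ on $d^E$. If $d$ consists of $t$ functions, then $d^E$ has at most $tN^n$ entries. Given $c^*$, each entry has at most $r$ possible values. Hence $2^{N^{n+1}}\leq r^{tN^n}$, which fails for large $N$.
\end{proof}

\section{Dependence over a predicate}

\begin{definition}\label{def:rel}
Let $k\geq 1$. We say $T$ has \textbf{$\IP_k$ over $Q$} if there is a $Q$-function $f(y,x_1,\ldots,x_k)$ with the following property. For every finite box $X$ on $[k]$, there are a unary array $a$ on $X$ and tuples $(b_S)_{S\seq X}$ such that, for all $S\seq X$:
\begin{enumerate}[$(i)$]
\item $f(b_S,a(s))\neq f(b_\emptyset,a(s))$ for every $s\in S$;
\item $b_S\,a[B]\equiv_Q b_\emptyset\,a[B]$ for every sub-box $B$ disjoint from $S$.
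\end{enumerate}
Otherwise $T$ is \textbf{$k$-dependent over $Q$}. Let $\delta(T/Q)$ be the least $k$ such that $T$ is $k$-dependent over $Q$, or $\infty$ if there is none.
\end{definition}

If $T$ has $\IP_{k+1}$ over $Q$, then it has $\IP_k$ over $Q$. To see this, take the last side to be a single point and append its entry to the first sequence.

The next lemma reduces $k$-dependence over $Q$ to a statement about equalities. A set $\cF$ of $Q$-functions \textbf{controls types over $Q$} if two finite tuples of the same sorts have the same type over $Q$ whenever all members of $\cF$ agree on their corresponding subtuples. A \textbf{$k$-kernel} of a $Q$-function $g$ is a formula
\[
g(y,x_1,\ldots,x_k)=g(y',x_1,\ldots,x_k),
\]
partitioned as $(yy',x_1,\ldots,x_k)$. Here the variables of $g$ may be distributed in any way among the blocks $y,x_1,\ldots,x_k$.

\begin{lemma}\label{lem:kernel}
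Suppose $\cF$ controls types over $Q$, and all $k$-kernels of members of $\cF$ are $k$-dependent. Then $T$ is $k$-dependent over $Q$. In particular, $\delta(T/Q)\leq\delta(T)$.
\end{lemma}

\begin{proof}
Suppose $f$ witnesses $\IP_k$ over $Q$. By compactness, there is a finite tuple $g$ of members of $\cF$, applied to subtuples, whose value determines that of $f$. By $(i)$, and by $(ii)$ for one-cell boxes, we have $g(b_S,a(s))=g(b_\emptyset,a(s))$ if and only if $s\notin S$. So a finite conjunction of $k$-kernels has $\IP_k$, a contradiction. For the last statement, let $\cF$ consist of all $Q$-functions.
\end{proof}

\section{Splitting definable functions}\label{sec:split}

A \textbf{system} on $V$ is a unary array $a=(a^v_i)_{v\in V,i\in\Q}$ whose sequences are mutually indiscernible. If they are mutually indiscernible over a finite tuple $m$, then appending $m$ to every entry gives another system. So finitely many such parameters are always allowed in what follows.

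\begin{definition}
$Q$ is \textbf{$k$-split} in $T$ if, for every system $a$ (on any $V$) and every $Q$-function $f$, the array $x\mapsto f(a(x))$ is algebraic over a $k$-ary array with values in $Q^{\eq}$.
\end{definition}

We first reduce this to a statement about a single cell. For a system $a$, let $a^{-v}$ be the tuple of all its entries except $a^v_0$, and put
\[
D(a)=\bigcup_{v\in V}\ol{a^{-v}}.
\]
An \textbf{enlargement} of $a$ is a system on $V$ obtained by appending further coordinates to the entries of $a$.

\begin{lemma}\label{lem:onecell}
Suppose that whenever $a$ is a system on $V$ with $|V|>k$, and $f$ is a $Q$-function, we have $f(a(0))\in\acl^{\eq}(D(\tilde a))$ for some enlargement $\tilde a$ of $a$. Then $Q$ is $k$-split.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $|V|\leq k$, then $x\mapsto f(a(x))$ is itself $k$-ary. Otherwise, take $\tilde a$ as in the hypothesis. There are a finite tuple $m$ of entries of $\tilde a$ with nonzero indices, $Q$-functions $g_v$, and a formula $\alpha(z,w)$ with boundedly many solutions in $z$, such that
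\[
\alpha\Big(f(a(x)),\ \big(g_v(m,(\tilde a^u_{x_u})_{u\neq v})\big)_{v\in V}\Big)
\]
holds for $x=0$. Choose an open interval $J\ni 0$ that contains none of the indices used in $m$. The restrictions of the sequences to $J$ are mutually indiscernible over $m$, so the formula holds for all $x\in J^V$.

By induction, the array given by each $g_v$ on $J^{V\setminus\{v\}}$ is algebraic over a $k$-ary array in $Q^{\eq}$. Hence the same is true of $f(a(x))$ on $J^V$. Finally, an order isomorphism $J\to\Q$ induces an elementary map from $a[J^V]$ onto $a$. Extending it to an automorphism gives the conclusion on $\Q^V$.
\end{proof}

In the next two proofs, $a$ is a system on $V$ with $|V|\geq 2$. We fix $u\in V$ and put $W=V\setminus\{u\}$ and $b=a^u_0$. Let $e$ be the system formed by the sequences indexed by $W$. Thus $f(a(0))=f(b,e(0))$.

\begin{proposition}\label{prop:split}
If $T$ is $k$-dependent over $Q$, then $Q$ is $k$-split.
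\end{proposition}

\begin{proof}
Let $|V|>k$, and suppose $f(b,e(0))\notin\acl^{\eq}(D(a))$. By Lemma \ref{lem:onecell}, it is enough to reach a contradiction. Put $A=a^{-u}$.

\medskip
\noindent\textit{Claim.} For every $b'\equiv_A b$ and $s\in\Q^W$, there is $b''\equiv_A b$ such that $f(b'',e(s))\neq f(b',e(s))$, while $b''e[B]\equiv_Q b'e[B]$ for every sub-box $B$ of $\Q^W$ with $s\notin B$.

\noindent\textit{Proof.} Applying an automorphism over $A$, we may assume $b'=b$. Translating the indices of $e$ gives an elementary permutation of $A$ over $b$, so we may also assume $s=0$. Since $\ol{A}\seq D(a)$, Fact \ref{fact:se}$(b)$ gives an automorphism $\sigma$ that fixes $A\cup D(a)$ and moves $f(b,e(0))$. Put $b''=\sigma(b)$. Then $f(b'',e(0))\neq f(b,e(0))$.

If $0\notin B$, then $0\notin B_v$ for some $v\in W$. So $b\,e[B]$ is part of $a^{-v}$, and $\sigma$ fixes $\ol{b\,e[B]}$. Thus $\ol{b''e[B]}=\ol{b\,e[B]}$, and Fact \ref{fact:se}$(a)$ applies. \hfill$\dashv$
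\medskip

Let $X$ be a finite sub-box of $\Q^W$ and $S\seq X$. Starting from $b_\emptyset=b$, apply the claim once for each $s\in S$, and call the result $b_S$. No step changes the type over $Q$ on a sub-box disjoint from $S$. For $s\in S$, the value of $f$ at $s$ changes at the step for $s$ and at no other step. Hence $T$ has $\IP_{|W|}$ over $Q$. As $|W|\geq k$, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:ntp}
If $T$ is $\NTP$, then $Q$ is $1$-split.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:onecell}, there are $a$ and $f$ such that $q=f(b,e(0))$ is not algebraic over $D(\tilde a)$ for any enlargement $\tilde a$. Fix $N\geq 1$.

\medskip
\noindent\textit{Claim.} For every $t<\omega$ there are an enlargement $\tilde a$, tuples $e_1,\ldots,e_t$ contained in every entry of $\tilde a$, and tuples $(b_\eta)_{\eta\in[N]^t}$ contained in $\tilde a^u_0$, such that:
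\begin{enumerate}[$(1)$]
\item $f(b_\eta,e_\tau)=f(b_{\eta'},e_\tau)$ if and only if $\eta(\tau)=\eta'(\tau)$;
\item $f(b_\eta,e(s))=f(b,e(s))$ for all $s\in\Q^W$.
\end{enumerate}

\noindent\textit{Proof.} For $t=0$, take $\tilde a=a$ and the single tuple $b$. Assume the claim for $t$. By Fact \ref{fact:se}$(b)$, there are automorphisms $\sigma_1,\ldots,\sigma_N$ fixing $\tilde a^{-u}\cup D(\tilde a)$ such that the elements $\sigma_j(q)$ are distinct. Put $e_{t+1}=e(0)$ and $b_{\eta j}=\sigma_j(b_\eta)$.

Each $\sigma_j$ fixes $e$ and $e_1,\ldots,e_t$. It also fixes $f(b_\eta,e_\tau)$ for $\tau\leq t$, and $f(b_\eta,e(s))$ for $s\neq 0$, because these values lie in $D(\tilde a)$. So $b_{\eta j}$ gives the same values as $b_\eta$ at these places. By $(2)$, we also have $f(b_{\eta j},e_{t+1})=\sigma_j(q)$. Thus the new tuples satisfy $(1)$ for $t+1$, and satisfy $(2)$ for all $s\neq 0$.

Let $e^+$ be the restriction of $e$ to positive indices, and put $m=e_1\ldots e_{t+1}$. The sequence $(a^u_i)_{i\in\Q}$ and the sequences of $e^+$ are mutually indiscernible over $m$. In particular, each $a^u_i$ has the same type as $b$ over $me^+$. So we can append to each $a^u_i$ a family indexed by $[N]^{t+1}$ that satisfies $(1)$, and satisfies $(2)$ on $e^+$ with $a^u_i$ in place of $b$.

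By Ramsey's theorem and compactness, extract sequences that are mutually indiscernible over $m$. Conditions $(1)$ and $(2)$ are preserved, and the original coordinates form a system with the same type as $a$. Append $m$ to every entry, and move the original coordinates back to $a$ by an automorphism. \hfill$\dashv$
\medskip

Let $q_{\tau,j}$ be the common value of $f(b_\eta,e_\tau)$ for $\eta(\tau)=j$. Consider the $t\times N$ array of formulas $f(y,e_\tau)=q_{\tau,j}$. Each row is $2$-inconsistent, and the path $\eta$ is realized by $b_\eta$. Since $t$ and $N$ are arbitrary, $T$ has TP$_2$.
\end{proof}

\section{The tower law}\label{sec:tower}

\begin{theorem}\label{thm:main}
Suppose $Q$ is $k$-split, $Q_{\indd}$ is $l$-dependent, and $n\geq kl$. Then $T$ is $n$-dependent if and only if $T$ is $n$-dependent over $Q$.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem:kernel}. For the other, suppose $\varphi(x_0,\ldots,x_n)$ has $\IP_n$, and put $V=\{0,\ldots,n\}$. By Lemma \ref{lem:ramsey}, there is a coherent family $p_{X,E}$ of types of unary arrays such that $\varphi$ encodes $E$ on every realization of $p_{X,E}$.

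In the two claims below, $(X,E)$ is a finite marked box whose sides have at least two elements, and $s\in X\setminus E$. For $v\in V$, let $X^v$ be the sub-box $\{x\in X:x_v\neq s_v\}$. These are the maximal sub-boxes that avoid $s$. By coherence, adding $s$ to $E$ does not change the type of the array on any one $X^v$. The first claim says that $Q$ cannot detect the change even by looking at all of them together.

\medskip
\noindent\textit{Claim 1.} If $a\models p_{X,E}$ and $a'\models p_{X,E\cup\{s\}}$, then
\[
\big(\ol{a[X^v]}\big)_{v\in V}\equiv\big(\ol{a'[X^v]}\big)_{v\in V}.
\]

\noindent\textit{Proof.} Otherwise there are $Q$-functions $g_v$ and a formula $\psi$ that holds of $(g_v(a'[X^v]))_{v\in V}$ and fails of $(g_v(a[X^v]))_{v\in V}$. Let $\widehat a$ realize the coherent family on the blow-up of $(X,E)$ at $s$. For $y\in\Q^V$, let $X(y)^v$ be $X(y)$ with the index $y_v$ removed from side $v$, and put
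\[
d_v(y)=g_v\big(\widehat a[X(y)^v]\big).
\]
Then $d_v(y)$ does not depend on $y_v$. So $d=(d_v)_{v\in V}$ is an $n$-ary array, and $\psi$ encodes $G$ on $d$.

Let $m$ be the finite tuple of entries of $\widehat a$ at the old indices, and fix $v\in V$. Remove all new indices from side $v$ of $\widehat X$. No cell of the remaining sub-box projects to $s$, so its marking is pulled back from $E$. By coherence, the sequences $(\widehat a^{\,u}_i)_{i\in\Q}$ for $u\neq v$ are therefore mutually indiscernible over $m$.

Now $d_v$ is a $Q$-function of $m$ and of one entry from each of these sequences. Since $Q$ is $k$-split, $d_v$ is algebraic over a $k$-ary array in $Q^{\eq}$. This holds for each $v$, and so it holds for $d$. That contradicts Lemma \ref{lem:algcomp}. \hfill$\dashv$

\medskip
\noindent\textit{Claim 2.} If $a\models p_{X,E}$, then there is $a'\models p_{X,E\cup\{s\}}$ that differs from $a$ only in the entry $a^0_{s_0}$, and satisfies $a'[X^v]\equiv_Q a[X^v]$ for all $v\in V$.

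\noindent\textit{Proof.} Take any $a''\models p_{X,E\cup\{s\}}$. By coherence, $a''[X^0]\equiv a[X^0]$. By Claim 1 and Fact \ref{fact:se}$(b)$, some automorphism sends $a''[X^0]$ to $a[X^0]$, and sends $\ol{a''[X^v]}$ to $\ol{a[X^v]}$ for every $v$. Let $a'$ be the image of $a''$. Then $a'[X^0]=a[X^0]$, and this tuple contains every entry except the one at index $s_0$ of side $0$. The remaining assertion follows from Fact \ref{fact:se}$(a)$. \hfill$\dashv$
\medskip

Let $f(x_0,\ldots,x_n)$ be a $Q$-function that gives a canonical parameter for the set $\{z\in Q:\varphi(x_0,\ldots,x_n)\}$. Its value records whether $\varphi$ holds. We show that $f$ witnesses $\IP_n$ over $Q$.

It suffices to treat finite boxes $Y$ on $[n]$ whose sides have at least two elements. Put $X=\{0,1\}\times Y$, and choose $a\models p_{X,\emptyset}$. Let $b_\emptyset=a^0_0$, and let $e$ be the unary array on $Y$ formed by the sequences $a^1,\ldots,a^n$. Given $S\seq Y$, use Claim 2 to add the cells $(0,y)$ with $y\in S$ to the marking, one at a time. Only the entry $a^0_0$ ever changes. Let $b_S$ be its final value.

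For $y\in S$, the formula $\varphi(b_S,e(y))$ holds and $\varphi(b_\emptyset,e(y))$ fails. This is condition $(i)$ of Definition \ref{def:rel}. Now let $B$ be a sub-box of $Y$ disjoint from $S$. At each step, $\{0\}\times B$ avoids the cell being added, so it lies in one of the corresponding boxes $X^v$. Hence no step changes the type over $Q$ of the array on $\{0\}\times B$. This is condition $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The lower bound follows from Lemma \ref{lem:kernel} and the fact that $T$ interprets $Q_{\indd}$. For the rest, we may assume that $k=\delta(T/Q)$ and $l=\delta(Q_{\indd})$ are finite.

By Proposition \ref{prop:split}, $Q$ is $k$-split. Since $kl\geq k$, the theory $T$ is $kl$-dependent over $Q$. So $T$ is $kl$-dependent by Theorem \ref{thm:main}. If $T$ is NTP$_2$, then $Q$ is $1$-split by Proposition \ref{prop:ntp}, and Theorem \ref{thm:main} applies with $n=\max\{k,l\}$.
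\end{proof}

\section{Enriching a predicate}\label{sec:enrich}

\subsection{Preservation of $n$-dependence}

Fix $T$ and $Q$ as before, and an expansion $\cQ$ of $Q_{\indd}$.

\begin{fact}[{\cite[Section 2]{CDHJR}}]\label{fact:enrich}
The theory $\Tbig$ is complete, and $Q$ is stably embedded in it with induced structure $\cQ$. Tuples with the same type over $Q$ in $T$ have the same type over $Q$ in $\Tbig$.
\end{fact}

The last statement holds because, in a saturated model, such tuples are conjugate by a $T$-automorphism that fixes $Q$ pointwise and hence preserves $\cQ$.

\begin{proof}[Proof of Theorem \ref{B}]
Part $(a)$. The lower bound holds because $\Tbig$ interprets $T$ and $\cQ$. By Facts \ref{fact:se}$(a)$ and \ref{fact:enrich}, the $Q$-functions of $T$ control types over $Q$ in $\Tbig$. Their kernels are formulas of $T$. So Lemma \ref{lem:kernel} gives
\[
\delta(\Tbig/Q)\leq\delta(T).\tag{$*$}
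\]
Now apply Theorem \ref{A} to $\Tbig$.

Part $(b)$. We first show that $Q$ is $1$-split in $\Tbig$. Let $f$ be a $Q$-function of $\Tbig$. By compactness, its value is determined by the value of some $Q$-function $g$ of $T$. So for any system $a$ of $\Tbig$, the array $f(a(x))$ is algebraic over the array $g(a(x))$. Since $a$ is also a system of $T$, Proposition \ref{prop:ntp} shows that $g(a(x))$ is algebraic over a unary array in $Q^{\eq}$. Hence so is $f(a(x))$.

If $T$ and $\cQ$ are $n$-dependent, then $(*)$ and Theorem \ref{thm:main}, with $k=1$ and $l=n$, show that $\Tbig$ is $n$-dependent. The converse is contained in $(a)$.

Part $(c)$. Write $n=k_1+\ldots+k_l$ with $1\leq k_i\leq k$. Consider the language with sorts $Q_i$ and $P_{ij}$ (for $i\in[l]$ and $j\in[k_i]$) and $P_1,\ldots,P_k$, and with symbols
\[
f_i\colon P_{i1}\times\ldots\times P_{ik_i}\to Q_i,\qquad H\seq P_1\times\ldots\times P_k.
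\]
Let $T$ be the theory of the Fra\"iss\'e limit of all finite structures in this language. Define $T'$ in the same way after adding a relation $R\seq Q_1\times\ldots\times Q_l$. Both classes are uniformly locally finite, so both theories eliminate quantifiers. The extension axioms show that $T'$ expands $T$.

By quantifier elimination, $Q=Q_1\cup\ldots\cup Q_l$ is stably embedded in $T$, with no induced structure beyond the partition. Thus $T'=\Tbig$, where $\cQ$ is the random $l$-partite $l$-uniform hypergraph. We have $\delta(\cQ)=l$.

A formula in at most $m$ single variables is $m$-dependent. An instance of $H$ has at most $k$ variables, and an instance of $R$ has at most $n$. An equality between terms is $k$-dependent, by Fact \ref{fact:comp} for a pure set. Hence $\delta(T)\leq k$ and $\delta(T')\leq n$.

Conversely, $H$ encodes all finite marked boxes of dimension $k$, so $\delta(T)\geq k$. The formula $R(f_1(\bar x_1),\ldots,f_l(\bar x_l))$ encodes all finite marked boxes of dimension $n$: take each $f_i$ injective on the given finite sets, and choose $R$ accordingly. So $\delta(T')\geq n$.
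\end{proof}

\subsection{Two algebraic examples}\label{sec:examples}

The following examples show how Theorem \ref{A} combines with relative quantifier elimination. In each, only equalities between a few basic functions need to be examined.

\begin{example}
Let $T$ be the theory of a henselian valued field of equicharacteristic $0$ with an angular component map. Let $Q$ be the union of the residue field and the value group, and equip it with an arbitrary expansion $\cQ$. The extra structure may connect the two sorts. We claim that $\delta(T)=\delta(\cQ)$.

By Pas's theorem \cite{Pas89}, which persists under such expansions \cite[Appendix A]{Rid17}, $T$ eliminates quantifiers over the valued field. So $Q$ is stably embedded with induced structure $\cQ$. Types over $Q$ are controlled by the identity on $Q$ and the maps $x\mapsto(v(P(x)),\ac(P(x)))$, where $P$ is a polynomial over $\Z$. Such a map agrees at $x$ and $x'$ exactly when
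\[
P(x)=P(x')\quad\text{or}\quad v(P(x)-P(x'))>v(P(x)).
\]
This formula is quantifier-free in the language of valued fields. It is NIP under every partition, because algebraically closed valued fields are NIP. So $\delta(T/Q)=1$ by Lemma \ref{lem:kernel}, and Theorem \ref{A} gives the claim. For pure henselian valued fields, transfer of $n$-dependence is due to Boissonneau \cite{Boi24}.
\end{example}

\begin{example}
Let $k\geq 2$, and let $T$ be the theory of infinite-dimensional nondegenerate alternating $k$-linear spaces over an infinite field $K$. By the quantifier elimination of \cite{CH24}, $K$ is stably embedded as a pure field. Moreover, the type over $K$ of a tuple of vectors is determined by the values of the form on its members and by its space of linear relations.

The $k$-kernels of the form are $k$-dependent, by Fact \ref{fact:comp} for a pure set. Equality of two spaces of linear relations is unaffected by extending scalars to an algebraically closed field, and vector spaces over such a field are stable. So $\delta(T/K)\leq k$, and $\delta(T)\leq k\cdot\delta(K)$.

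By nondegeneracy, every function from a finite $k$-dimensional box to $K$ is given by the form on some unary array of vectors. Substituting such functions into a formula of $K$, as in the proof of Theorem \ref{B}$(c)$, shows that $\delta(T)=k\cdot\delta(K)$. So the upper bound in Theorem \ref{A} is attained here. For NIP fields this computation is in \cite{CH24}, where it rests on the Composition Lemma. We include it only as an illustration.
\end{example}

\section{Naming a predicate and expansions of $(\Z,+)$}\label{sec:naming}

\subsection{Bounded subsets of stable structures}

Let $\cM$ be a stable $\cL$-structure with theory $T$, and let $A$ be bounded in $\cM$. Put $T_A=\Th(\cM,A)$, and let $Q$ be the new predicate. Theorem \ref{C} is trivial for finite $A$, so assume that $A$ is infinite.

In any model of $T_A$, the trace on $Q$ of an $\cL$-formula with parameters is $\cL$-definable with parameters from $Q$, by definability of types. With boundedness, this shows that $Q$ is stably embedded in $T_A$. Boundedness also shows that the induced structure on $Q$ is that of $A_{\indd}$, and that tuples with the same $\cL$-type over $Q$ have the same type over $Q$ in $T_A$. Thus Theorem \ref{C} follows from Theorem \ref{A} and the next result.

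\begin{proposition}
$T_A$ is $1$-dependent over $Q$.
\end{proposition}

\begin{proof}
Suppose $f$ witnesses $\IP_1$ over $Q$, and put $\lambda=(2^{|T|})^+$. Both conditions of Definition \ref{def:rel} are expressed by sets of formulas. So some model of $T_A$, in which $Q$ names a set $B$, contains tuples $(a_i)_{i<\lambda}$ and $(b_S)_{S\seq\lambda}$ such that:
\begin{enumerate}[$(i)$]
\item $f(b_S,a_i)\neq f(b_\emptyset,a_i)$ for $i\in S$;
\item if $S\neq\lambda$, then $b_S$ and $b_\emptyset$ have the same type over $B\cup\{a_i:i\notin S\}$.
\end{enumerate}

From now on, types and forking are computed in $T$. For each $i<\lambda$ of cofinality $|T|^+$, local character gives $j<i$ such that $a_i$ is independent from $a_{<i}$ over $Ba_{<j}$. By Fodor's lemma, a single $j$ works for all $i$ in a set $I$ of size $\lambda$. Put $C=Ba_{<j}$. Then $(a_i)_{i\in I}$ is independent over $C$.

Partition $I$ into $\lambda$ pieces of size $\lambda$. By $(ii)$, we have $b_S\equiv_C b_\emptyset$ for every piece $S$. A type over $C$ has at most $2^{|T|}$ extensions to $\acl^{\eq}(C)$. So there are distinct pieces $S,S'$ such that $b_S$ and $b_{S'}$ have the same strong type over $C$.

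The finite tuple $b_Sb_{S'}$ forks over $C$ with at most $|T|$ of the $a_i$ with $i\in I$. Choose $i\in S$ with which it does not fork. By stationarity, $b_S\equiv_{Ca_i}b_{S'}$. Since $i\notin S'$, condition $(ii)$ gives $b_{S'}\equiv_{Ba_i}b_\emptyset$. Therefore $b_Sa_i$ and $b_\emptyset a_i$ have the same $\cL$-type over $B$, and hence the same type over $B$ in $T_A$. It follows that $f(b_S,a_i)=f(b_\emptyset,a_i)$, which contradicts $(i)$.
\end{proof}

We do not know whether Theorem \ref{C} holds when $\cM$ is only NIP. In that case $A$ need not be stably embedded, so Theorem \ref{A} does not apply directly.

\subsection{Expansions of the integers}

\begin{proof}[Proof of Theorem \ref{D}]
The structure $(\Z,+,0,1)$ is weakly minimal, and all of its elements are $\emptyset$-definable. By a theorem of Conant and Laskowski \cite{CL20}, every subset of such a structure is bounded. The first statement now follows from Theorem \ref{C}.

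For the second, fix $n\geq 1$. The countable random $n$-ary relation has $\delta=n$. By \cite[Theorem 5.5.1]{Hod93}, it is bi-interpretable with a countable graph, which then also has $\delta=n$. Let $(F,E)$ be a copy of this graph on the set $F=\{m!:m\in\N\}$, and put
\[
A=F\cup\{a+b:(a,b)\in E\}.
\]
We use three facts from \cite[Section 7]{CDHJR}. The theory $T=\Th(\Z,+,0,1,F)$ is stable. The theory of $(\Z,+,0,1,F,E)$ is $\Tbig$, where $\cQ$ is $(F,E)$ with all elements named. Finally, $(\Z,+,A)$ is interdefinable with $(\Z,+,F,E)$. Theorem \ref{B}$(a)$ now gives $\delta(\Z,+,A)=n$.
\end{proof}

\end{document}
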